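\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ent}{\mathscr{S}}

\begin{document}
\title{Adiabatic elimination at finite coupling\\ in quantum stochastic lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a lattice of interacting quantum systems, each coupled with strength $k$ to its own bosonic reservoirs. We show that the fast variables can be eliminated without sending $k$ to infinity. Suppose that observing the reservoirs purifies a single site. Then, above a threshold that is independent of the lattice size and of time, the conditional state of a site is determined by the nearby, recent measurement record, up to an exponentially small mean error. Trajectories that start in a pure product state have exponentially decaying correlations and obey an area law. Thus every local Hamiltonian has a Zeno phase under continuous monitoring. We also determine which on-site dissipation makes the lattice classically simulable. If the eliminated site is classical, then above a threshold the exact dynamics can be sampled in polynomial time on every graph of bounded degree. Otherwise sampling is BQP-hard for every $k$.
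\end{abstract}

\section{Introduction}\label{sec intro}

A strong coupling to the environment leaves a quantum system with little freedom. Excitations decay, superpositions of states that the environment can tell apart are destroyed, and only a few slow variables keep moving. \emph{Adiabatic elimination} replaces the full model by a model for these variables. The gain is largest for many-body systems, where a strongly damped or strongly observed quantum lattice is routinely replaced by a classical jump process \cite{CaB13,LeG13,BBJ17}. In such applications the coupling is large but fixed, while the lattice and the time interval can be arbitrarily large. The neglected processes then occur with positive density in space and time. One would like to know whether they can accumulate into something that no classical description captures.

We address this question for the quantum stochastic differential equations (QSDEs) of Hudson and Parthasarathy \cite{HuP84}. Rigorous elimination for these equations began with Gough and Van Handel \cite{GoV07} and with Bouten and Silberfarb \cite{BoS08}. The latter used a method of Kurtz \cite{Kur73} to prove strong convergence as the coupling strength $k$ tends to infinity, and unbounded coefficients were included in \cite{BHS08}. Convergence of strongly observed quantum trajectories to a classical jump process is proved in \cite{BBC21}. In all these results the system is held fixed. Volume independent error bounds for local observables are known for some lattice models \cite{KSM25}, but there too the error disappears only in the limit.

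At finite $k$ the question has two precise forms. The first is whether the trajectories of a continuously observed lattice have a \emph{Zeno phase}, with short range correlations, an area law for the entanglement and fast purification \cite{LCF18,SRN19,GuH20}. For circuits interrupted by frequent projective measurements this follows from percolation \cite{Aha00,SRN19}. For weak or continuous measurements there is numerical evidence \cite{SRS19,FuA20}, but we know of no proof for interacting Hamiltonians. The second is whether a classical computer can simulate the exact dynamics efficiently. Percolation gives a noise threshold for circuits \cite{Aha00}. Trivedi and Cirac \cite{TrC22} carried that approach over to continuous time, for noise generators proportional to $\mathcal N-\mathrm{id}$ with $\mathcal N$ an entanglement breaking channel; see \cite{GGC25} for bosons and fermions. Percolation arguments write the state as a mixture of states that factorize over small clusters. Under a Hamiltonian with pure dephasing or spontaneous emission, such a mixture need not exist for any $k$ (Remark \ref{rem mixture}).

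We answer both questions for $k$ above a threshold that depends only on the single site and on the degree of the interaction. Theorem \ref{thm zeno} establishes the Zeno phase for every local Hamiltonian, assuming only that the observation purifies one isolated site. Theorem \ref{thm sampling} gives a necessary and sufficient condition on the site for polynomial time classical sampling at strong coupling, the necessity being conditional on $\mathrm{BQP}\ne\mathrm{BPP}$. The condition is that the eliminated site is classical.

The difficulty is that conditioning divides by the probability of the record, and interference can make this probability anomalously small. We never bound it from below. We switch parts of the dynamics off, and estimate the resulting differences of probabilities after integrating over the record, as in the theory of fault tolerance \cite{AGP06}. These differences satisfy a linear system whose coefficients depend only on the local record. Comparing two solutions, in the spirit of disagreement percolation \cite{BeM94} and the method of duplicate variables \cite{DKP95}, shows that any solution of moderate size gives nearly the correct conditional probability. The idea of finding such a solution by linear programming is due to Moitra \cite{Moi19}, who used it for classical counting problems.

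Section \ref{sec main} introduces the model and states the two theorems. Section \ref{sec examples} treats examples. The proofs are in Section \ref{sec proof}, and Section \ref{sec discussion} comments on the scope of the results.

\section{The main results}\label{sec main}

Let $\Lambda$ be a set of $N$ sites. Each site carries a copy of $\h=\mathbb C^q$, $q\ge2$, and $\nu$ bosonic channels in the vacuum state. A site is specified by operators $F_1,\dots,F_\nu,Y$ on $\h$ with $Y+Y^\dag=-\sum_iF_i^\dag F_i$. We write $F_{x,i}$ and $Y_x$ for their copies at $x\in\Lambda$. The lattice and the fields evolve by the unitary solution of
\begin{equation}\label{eq qsde}
dU_t=\Big\{k\sum_{x,i}\big(F_{x,i}\,dA^{x,i\,\dag}_t-F^\dag_{x,i}\,dA^{x,i}_t\big)+\Big(k^2\sum_xY_x-ikH(t)\Big)dt\Big\}U_t,\qquad U_0=I .
\end{equation}
The powers of $k$ are those of \cite[Assumption 2]{BoS08}. The following locality assumption is in force throughout.

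\begin{assumption}\label{as local}
$H(t)=\sum_eh_e(t)$, where $e$ runs through a family of subsets of $\Lambda$. For some $\Delta\ge2$, each set has at most $\Delta$ sites and each site lies in at most $\Delta$ sets. The term $h_e(t)$ is self-adjoint, acts on the sites in $e$, is piecewise continuous in $t$, and has norm at most one.
\end{assumption}

Two sites are neighbours if some $e$ contains both, and $\dist$ is the resulting graph distance. For $X\subset\Lambda$, let $\partial X$ be the set of sites of $X$ with a neighbour outside $X$.

Suppose first that each channel is monitored by ideal homodyne detection or photon counting, in the same way at every site. Let $\rho_t$ be the state of the lattice conditioned on the whole record up to time $t$ \cite{BHJ07}. It is pure if the initial state is pure. We write $\rho_t^X$ for its restriction to $X$, $\E$ for the expectation over the record, and $\Ent$ for the von Neumann entropy.

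For one isolated site with $k=1$, a record $a$ on $[0,\theta]$ changes the unnormalized state by $\rho\mapsto V_a\rho V_a^\dag$. Here $V_a$ solves the linear filtering equation, and $\int V_a^\dag V_a\,d\mu(a)=I$ for the Wiener or Poisson reference measure $\mu$. Let $s_1\ge s_2$ denote the two largest singular values of a matrix.

\begin{assumption}\label{as pure}
$\displaystyle\lim_{\theta\to\infty}\int s_1(V_a)s_2(V_a)\,d\mu(a)=0$.
\end{assumption}

This says that the filter of one isolated site purifies. General criteria can be found in \cite{MaK06,BFP21}.

\begin{theorem}\label{thm zeno}
Suppose Assumptions \ref{as local} and \ref{as pure} hold, and let $0<\gamma<1$. There are constants $\theta,k_0,C$, depending only on $\gamma$, $\Delta$, the site and the type of detection, such that the following holds for all $k\ge k_0$, all $\Lambda$ and $H$, and all $t\ge0$. Put $n=\lfloor k^2t/\theta\rfloor$.
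\begin{enumerate}
\item Let $x\in\Lambda$ and $\ell\in\mathbb N$. There is a state $\hat\rho$ on $\h$, which is a function only of the records of the sites within distance $\ell$ of $x$ during the last $(\ell+1)\theta/k^2$ units of time, such that
\[
\E\,\|\rho_t^{x}-\hat\rho\|_1\le C\gamma^\ell .
\]
If $\ell\le n$, the same function $\hat\rho$ works for every initial state. If $\ell>n$, the initial state is assumed to be a product, and $\hat\rho$ may depend on it.
\item If the initial state is a product, then for all $X\subset\Lambda$ and $x\notin X$,
\[
\E\,\big\|\rho_t^{\{x\}\cup X}-\rho_t^x\otimes\rho_t^X\big\|_1\le C\gamma^{\dist(x,X)} .
\]
\item If the initial state is a pure product, then $\E\,\Ent(\rho_t^X)\le C|\partial X|$ for all $X\subset\Lambda$.
\item For every initial state, $\E\,\Ent(\rho_t)\le CN\gamma^{n}$.
\end{enumerate}
\end{theorem}

We now leave the fields unobserved. An isolated site with $k=1$ then evolves by
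\[
\Phi_\theta=e^{\theta\mathscr L},\qquad \mathscr L(\rho)=Y\rho+\rho Y^\dag+\sum_iF_i\rho F_i^\dag .
\]

\begin{assumption}\label{as classical}
There are finitely many states $\tau_\alpha$ and positive operators $D_\alpha$ on $\h$ such that $\Phi_\theta(\rho)\to\sum_\alpha\tau_\alpha\Tr(D_\alpha\rho)$ as $\theta\to\infty$, for all $\rho$.
\end{assumption}

In words, all that survives the fast dynamics of a site is a classical label $\alpha$.

\begin{definition}\label{def sampling}
An instance of the \emph{sampling problem} consists of $\Lambda$, piecewise constant terms $h_e$ obeying Assumption \ref{as local}, a product initial state, a POVM with at most $q^2$ outcomes at each site, and numbers $k,t,\delta>0$. All data are rational. The task is to output a random string whose law is within total variation distance $\delta$ of the law of the $N$ outcomes at time $t$ under Eq.\ \eqref{eq qsde}.
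\end{definition}

\begin{theorem}\label{thm sampling}
Fix $\Delta$ and a site whose matrices $F_i,Y$ have algebraic entries.
\begin{enumerate}
\item If Assumption \ref{as classical} holds, there are a number $k_0$ and a randomized classical algorithm that solves every instance with $k\ge k_0$ in time polynomial in the size of the instance, $k^2t$ and $1/\delta$.
\item If Assumption \ref{as classical} fails, then for each fixed rational $k>0$ such an algorithm for the instances with this $k$ would imply $\mathrm{BQP}=\mathrm{BPP}$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{sec proof}.

\section{Examples}\label{sec examples}

\begin{example}\label{ex spins}
{\bf (Continuously monitored spins)} Let $q=2$ and $\nu=1$, with homodyne detection. Then $dV=(Y\,ds+F\,dy)V$, where $y$ is a Wiener process under $\mu$. It\^o's rule gives
\[
\det V_a=\exp\big(\theta\Tr Y-\tfrac\theta2\Tr F^2+y_\theta\Tr F\big).
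\]
Let $b_1,b_2$ be the eigenvalues of $(F+F^\dag)/2$. Since $s_1s_2=|\det V_a|$ and $2\operatorname{Re}\Tr Y=-\Tr F^\dag F$, we find
\[
\int s_1s_2\,d\mu=e^{-\theta(b_1-b_2)^2/2}.
\]
Assumption \ref{as pure} therefore holds whenever $F+F^\dag$ is not a multiple of the identity.

The standard case is $F=\sigma_z$, $Y=-I/2$. Here $\Phi_\theta$ converges to the projection onto the diagonal matrices, so Assumption \ref{as classical} holds too. For fixed $N$ and constant $H$, the eliminated model is the Markov chain that jumps from a configuration $\eta$ to $\eta'$ at rate $|\langle\eta'|H|\eta\rangle|^2$ divided by their Hamming distance. This covers the dephased XXZ model \cite{CaB13,BBJ17} and dephased Rydberg lattices \cite{LeG13} with finite range interactions. The chain may conserve particle number or be kinetically constrained. Our theorems require no mixing of it.
\end{example}

\begin{example}
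{\bf (An array of two-level atoms)} Take $F=\sqrt\lambda\,\sigma_-$ and $Y=-(\lambda/2+i\omega)\sigma_+\sigma_-$, with $\lambda>0$ and $\omega\in\mathbb R$. This is the atom of \cite[Example 1]{BoS08}, and $H$ may now contain both the laser drive and interactions between atoms. Homodyne detection is covered by Example \ref{ex spins}. For photon counting, $V_a$ has rank at most one once a photon is seen, and $V_a=e^{\theta Y}$ up to normalization otherwise. Hence $\int s_1s_2\,d\mu=e^{-\lambda\theta/2}$. Every state relaxes to the ground state, so both theorems apply.
\end{example}

\begin{example}
{\bf (An array of alkali atoms)} The atom of \cite[Example 2]{BoS08} has two ground states, and $\Phi_\theta$ fixes every density matrix supported on them. Assumption \ref{as classical} fails, and the second part of Theorem \ref{thm sampling} applies.
\end{example}

\begin{remark}\label{rem mixture}
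The theorems do not come from a hidden decomposition into small clusters. Take $F=\sigma_z$ or $F=\sigma_-$, and $Y=-F^\dag F/2$. Let $H$ be the sum of $\sigma_x\otimes\sigma_x$ over the edges of a graph, and start with every spin in its lower state. Write $L_u$ for $\sigma_-$ at the site $u$ and put $P_u=L_u^\dag L_u$. For an edge $uv$, fixed $k$ and $t\to0$, the unconditional state satisfies
\[
|\langle L_uL_v\rangle|=kt+O(t^2),\qquad\langle P_uP_v\rangle=k^2t^2+O(t^3),\qquad\langle P_u\rangle=O(t^2).
\]
Suppose it is a mixture of states, each a product over some partition of $\Lambda$. Let $\pi$ be the weight of those in which $u$ and $v$ share a block. Every state obeys $|\langle L_uL_v\rangle|^2\le\langle P_uP_v\rangle$, and the bound is $\langle P_u\rangle\langle P_v\rangle$ if the blocks differ. By the Cauchy--Schwarz inequality, $kt\le\sqrt\pi\,kt+O(t^2)$. So $\pi\to1$: at short times nearly every edge lies inside a block, however large $k$ is.
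\end{remark}

\section{Proof of Theorems \ref{thm zeno} and \ref{thm sampling}}\label{sec proof}

In this section time is measured in units of $1/k^2$. The coefficients of Eq.\ \eqref{eq qsde} become $F_{x,i}$ and $\sum_xY_x-iH/k$. Let $\mathcal F_\theta$ be the Fock space of the channels of one site over $[0,\theta]$. For an isolated site, the evolution up to time $\theta$ with the field in the vacuum is an isometry
\[
\sum_{i,j}|i\rangle\langle j|\otimes\chi_{ij}:\ \h\to\h\otimes\mathcal F_\theta,\qquad\chi_{ij}\in\mathcal F_\theta .
\]

\begin{definition}\label{def detector}
A \emph{detector} of duration $\theta$ is a POVM on $\mathcal F_\theta$. Let $\mu$ be a measure on its outcomes that dominates it, taken to be counting measure if there are finitely many outcomes. Let $\mathcal I_a$ be the density of the instrument that the detector induces on an isolated site. The detector has \emph{memory at most} $\varepsilon$ if there is a measurable family of maps
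\[
\mathcal C_a(\rho)=\omega_a\Tr(E_a\rho),
\]
with states $\omega_a$ and operators $E_a\ge0$, such that $\int E_a\,d\mu\le I$ and $\int\|\mathcal I_a-\mathcal C_a\|_\diamond\,d\mu\le\varepsilon$.
\end{definition}

\begin{lemma}\label{lem detector}
Let $\varepsilon>0$.
\begin{enumerate}
\item Under Assumption \ref{as pure}, monitoring over $[0,\theta]$ has memory at most $\varepsilon$ for large $\theta$.
\item Under Assumption \ref{as classical}, there is a detector with finitely many outcomes and memory at most $\varepsilon$ whose POVM elements are linear combinations of $I$ and the operators $|\chi_{ij}\rangle\langle\chi_{i'j'}|$. The coefficients, the duration and the entries of $\omega_a,E_a$ can be taken rational.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $V'_a$ be the term belonging to $s_1$ in the singular value decomposition of $V_a$. It has rank at most one, $V_a'^\dag V'_a\le V_a^\dag V_a$, and $\|V_a-V'_a\|=s_2$. So $\mathcal C_a(\rho)=V'_a\rho V_a'^\dag$ has the required form, and $\|\mathcal I_a-\mathcal C_a\|_\diamond\le2s_1s_2$.

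2. We use the continuity of Stinespring dilations \cite{KSW08} in an explicit form. Diagonalizing $\tau_\alpha$ and $D_\alpha$, write $\lim_\theta\Phi_\theta(\rho)=\sum_{a=1}^rQ_a\rho Q_a^\dag$ with $Q_a$ of rank one. Define
\[
\Xi:\mathbb C^{q^2}\to\mathcal F_\theta,\quad e_{ij}\mapsto\chi_{ij},\qquad\Xi_0:\mathbb C^{q^2}\to\mathbb C^r,\quad e_{ij}\mapsto\big(\langle i|Q_a|j\rangle\big)_a .
\]
Since $\langle\chi_{ij},\chi_{i'j'}\rangle=\langle i'|\Phi_\theta(|j'\rangle\langle j|)|i\rangle$, we have $|\Xi|\to|\Xi_0|$ as $\theta\to\infty$. Take polar decompositions $\Xi=W|\Xi|$ and $\Xi_0=W_0|\Xi_0|$. The vectors $\psi_a=WW_0^\dag e_a$ lie in the span of the $\chi_{ij}$, and $\sum_a|\psi_a\rangle\langle\psi_a|\le I$. Complete the operators $|\psi_a\rangle\langle\psi_a|$ to a POVM by an outcome $0$.

The outcome $a\ge1$ has a single Kraus operator, with entries
\[
\langle\psi_a,\chi_{ij}\rangle=\langle e_a,W_0|\Xi|e_{ij}\rangle\longrightarrow\langle i|Q_a|j\rangle .
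\]
Consequently $\mathcal I_0=\Phi_\theta-\sum_{a\ge1}\mathcal I_a\to0$. Take $\mathcal C_a(\rho)=Q_a\rho Q_a^\dag$ and $\mathcal C_0=0$, and choose $\theta$ large and rational. After shrinking the $\psi_a$ and $E_a$ slightly, all the other data can be replaced by rational approximations.
\end{proof}

We fix the constants of the proof. Put
\[
D=\Delta^2,\qquad C_1=\big(2(D+1)^2\big)^D .
\]
Given $0<\gamma<1$, put $\beta=(\gamma/C_1)^2$ and $\varepsilon=\frac12(\beta/2)^D$. Fix a detector of memory at most $\varepsilon$, and let $\theta$ be its duration. Choose $k_0$ so that, for $k\ge k_0$,
\begin{equation}\label{eq kappa}
\kappa:=\varepsilon+e^{2\Delta\theta/k}-1\le(\beta/2)^D .
\end{equation}
From now on $k\ge k_0$, and $\ell\ge1$ is an integer.

\begin{definition}\label{def experiment}
An \emph{experiment} consists of $m$ consecutive \emph{layers} of time. The first $m-1$ have duration $\theta$ and the last has any duration in $[0,\theta]$. A \emph{cell} is a pair $(x,n)$ of a site and a layer. The lattice may be entangled with a finite dimensional reference system, which does not evolve. We require that either $\ell<m$, or the initial state is a product over the sites and the reference. The following measurements are made.
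\begin{enumerate}
\item For $n<m$, the field of the site $x$ during layer $n$ is measured by the detector, with outcome $a_{(x,n)}$.
\item At the end, each site and its field in the last layer are subjected to an instrument of their own, called the \emph{readout}, with outcome $a_{(x,m)}$. For one cell $c_0=(x_0,m)$, the \emph{root}, the readout yields in addition a bit $z$. We write $a$ for the collection of all outcomes other than $z$.
\item The reference and the sites at distance greater than $\ell$ from $x_0$ may then undergo a joint measurement with finitely many outcomes $b$. Its choice may depend measurably on $a$.
\end{enumerate}
\end{definition}

We join $(x,n)$ to $(x,n\pm1)$, and to $(y,n)$ for each neighbour $y$ of $x$. The degree of this graph is at most $\Delta(\Delta-1)+2\le D$. Let $\mathcal B$ be the set of cells at distance $1,\dots,\ell$ from the root.

\begin{definition}\label{def off}
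To \emph{switch off} a set $K\subset\mathcal B$, we omit in layer $n$ every term $h_e$ that involves a site $x$ with $(x,n)\in K$. Such a site is isolated during this layer. If $n<m$, we also replace its instrument $\mathcal I_a$ by $\mathcal C_a$. Everything else is unchanged. Let $p_z^K(a,b)$ be the density of the outcomes in the modified experiment, with respect to a product of dominating measures. For disjoint $O,K\subset\mathcal B$ put
\[
p_z[O,K]=\sum_{O_1\subset O}(-1)^{|O_1|}\,p_z^{K\cup O_1}.
\]
\end{definition}

Thus $p_z[\emptyset,\emptyset]$ is the true density, and for $c\in\mathcal B\setminus(O\cup K)$,
\begin{equation}\label{eq split}
p_z[O,K]=p_z[O\cup\{c\},K]+p_z[O,K\cup\{c\}] .
\end{equation}
Integrals without a measure are over $(a,b)$.

\begin{lemma}\label{lem small}
$\sum_z\int|p_z[O,K]|\le\beta^{|O|}$.
\end{lemma}

\begin{proof}
For a family $(\mathcal T_a)$ of Hermiticity preserving maps, define its norm as the supremum of $\int\|(\mathcal T_a\otimes\mathrm{id})(Z)\|_1\,d\mu(a)$ over self-adjoint $Z$ of trace norm one, on the system and any ancilla. This norm is submultiplicative under compositions and tensor products. It is at most one for completely positive families that do not increase the total trace.

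A greedy choice gives a subset $O_0\subset O$ with $|O_0|\ge|O|/D$ in which no two cells of the same layer are neighbours. Now $p_z[O,K]$ is a sum of at most $2^{|O|}$ terms $\pm p_z[O_0,K_1]$. By Eq.\ \eqref{eq kappa}, it suffices to prove
\[
\sum_z\int|p_z[O_0,K_1]|\le\kappa^{|O_0|}.
\]
The function $p_z[O_0,K_1]$ is obtained by composing one family of maps for each layer. We include the readouts and the final measurement in the last layer, and bound that layer for each fixed value of the earlier outcomes. So consider one layer, and let $X$ be the set of sites of $O_0$ in it. We show that its family has norm at most $\kappa^{|X|}$.

Besides on and off, a site $x\in X$ can be \emph{isolated}, meaning that its terms are omitted but $\mathcal I_a$ is kept. For each $x\in X$ write
\[
\text{on}-\text{off}=(\text{on}-\text{isolated})+(\text{isolated}-\text{off})
\]
and multiply out. A site with the second difference contributes a tensor factor $\mathcal I_a-\mathcal C_a$, of norm at most $\varepsilon$. In the last layer this difference is zero.

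Let $X_1$ be the set of sites with the first difference. For $x\in X_1$ let $H_x$ be the sum of the terms that involve $x$ and have not been omitted on account of $K_1$. No term occurs in two of the $H_x$. Let $U_s$ be the unitary evolution of the remaining sites and their fields without the $H_x$. In the interaction picture with respect to $U_s$, the evolution of density matrices is the time ordered exponential of
\[
\sum_{x\in X_1}\mathcal K_x(s),\qquad\mathcal K_x(s)=-\frac ik\big[U_s^\dag H_x(s)U_s,\ \cdot\ \big],\qquad\|\mathcal K_x(s)\|_\diamond\le\frac{2\Delta}k .
\]
The alternating sum over the presence of the $H_x$ retains exactly those terms of the Dyson series in which every $x\in X_1$ occurs. Their norms add up to at most $(e^{2\Delta\theta/k}-1)^{|X_1|}$. The measurements that follow, and the factors $\mathcal C_a$ coming from $K_1$, do not increase the norm. Summing over $X_1\subset X$ gives $\kappa^{|X|}$.
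\end{proof}

A \emph{cluster} is a connected set $S$ of at most $\ell$ cells that contains the root. Write $S^\circ=S\setminus\{c_0\}$, and let $\Gamma(S)$ be the set of cells outside $S$ that are adjacent to it. The set $S^\circ\cup\Gamma(S)$ lies in $\mathcal B$ and has at most $D\ell$ elements.

\begin{lemma}\label{lem factor}
For each cluster $S$ there are nonnegative functions $w_S(z,K)$ and $R_S$ of the outcomes such that, almost everywhere,
\[
p_z^{\Gamma(S)\cup K}=w_S(z,K)\,R_S\qquad\text{for all }K\subset S^\circ,\ z\in\{0,1\}.
\]
The function $w_S(z,K)$ depends only on the outcomes, terms and readouts in $S\cup\Gamma(S)$ and, if $S$ meets the first layer, on the initial states of its sites. If each cell has at most $v$ outcomes and there is no final measurement, then $\sum_aR_S\le v^{D\ell+1}$.
\end{lemma}

\begin{proof}
Fix the outcomes. The density is the contraction of a tensor network, with a wire from $(x,n)$ to $(x,n+1)$ for each site. Since $\Gamma(S)$ is switched off, no remaining term couples a cell of $S$ to a cell outside $S$. The map of each layer is therefore a tensor product of a part on $S$ and a part on the complement.

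A wire that enters $S$ comes from a cell of $\Gamma(S)$, so it carries the state $\omega_a$ of that cell. The only other possibility is that it starts in the initial state. This requires $\ell\ge m$, and then the initial state is a product. A wire that leaves $S$ goes into a cell of $\Gamma(S)$. It ends on the operator $E_a$ of that cell or, in the last layer, on the effect that describes the isolated evolution and readout of that cell. The final measurement acts on no site of $S\cup\Gamma(S)$.

Hence the network falls into two pieces. Let $w_S(z,K)$ be the piece consisting of $S$ with these states and effects, and let $R_S$ be the other piece. The latter involves neither $z$ nor $K$.

For the last claim, fix the outcomes in $S\cup\Gamma(S)$. What remains in $R_S$ of a cell of $\Gamma(S)$ is at most a preparation $\omega_a$ and an effect bounded by $I$. The other cells are instruments. So the sum of $R_S$ over all the other outcomes is at most one.
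\end{proof}

It follows that for $O\subset S^\circ$,
\begin{equation}\label{eq factor}
p_z\big[O,\Gamma(S)\cup(S^\circ\setminus O)\big]=w_S[z,O]\,R_S,\qquad w_S[z,O]:=\sum_{O_1\subset O}(-1)^{|O_1|}w_S\big(z,(S^\circ\setminus O)\cup O_1\big).
\end{equation}
We now regard Eqs.\ \eqref{eq split} and \eqref{eq factor} as a linear system.

Let $\mathcal P$ be the set of pairs $(O,K)$ of disjoint subsets of $\mathcal B$ such that $|O\cup K|\le D\ell$ and $O\cup K\cup\{c_0\}$ is connected. Such a connected set is the range of a walk from $c_0$ with at most $2D\ell$ steps. Therefore
\begin{equation}\label{eq count}
|\mathcal P|\le(D+1)^{2D\ell}\,2^{D\ell}=C_1^\ell .
\end{equation}

\begin{definition}\label{def admissible}
Fix the outcomes in $\mathcal B\cup\{c_0\}$. A real vector $\xi=(\xi_z[O,K])$, indexed by $z\in\{0,1\}$ and $(O,K)\in\mathcal P$, is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\xi_0[\emptyset,\emptyset]+\xi_1[\emptyset,\emptyset]=1$;
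\item[(ii)] $\xi_z[O,K]=\xi_z[O\cup\{c\},K]+\xi_z[O,K\cup\{c\}]$ whenever $c\notin O\cup K$ and all three pairs lie in $\mathcal P$;
\item[(iii)] for each cluster $S$ there is a number $r_S$ such that $\xi_z[O,\Gamma(S)\cup(S^\circ\setminus O)]=w_S[z,O]\,r_S$ for all $z$ and all $O\subset S^\circ$.
\end{enumerate}
Its norm is $\|\xi\|=\sum_z\sum_{(O,K)\in\mathcal P}\beta^{-|O|}\,|\xi_z[O,K]|$.
\end{definition}

The next lemma is deterministic and uses no positivity.

\begin{lemma}\label{lem unique}
If $\xi$ and $\xi'$ are admissible, then $\big|\xi_1[\emptyset,\emptyset]-\xi'_1[\emptyset,\emptyset]\big|\le\beta^\ell\,\|\xi\|\,\|\xi'\|$.
\end{lemma}

\begin{proof}
A \emph{stage} is a quadruple $(O,K;O',K')$ made of two pairs in $\mathcal P$ with $O\cup K=O'\cup K'$. The cells of this common set are called \emph{examined}, and those of $O\cup O'$ are called \emph{active}. The \emph{value} of the stage is
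\[
\xi_1[O,K]\,\xi'_0[O',K']-\xi_0[O,K]\,\xi'_1[O',K'] .
\]
By (i), the empty stage has value $\xi_1[\emptyset,\emptyset]-\xi'_1[\emptyset,\emptyset]$.

Order the cells, and expand the empty stage by the following rule. If a stage has $\ell$ active cells, we stop and call it \emph{cut off}. Otherwise let $S$ consist of the root and the active cells. If every cell of $\Gamma(S)$ has been examined, we stop and call the stage \emph{complete}. If not, let $c$ be the first unexamined cell of $\Gamma(S)$. Replace the stage by the four stages obtained by adding $c$ to $O$ or to $K$, and to $O'$ or to $K'$.

At each such step $S$ is a cluster, and all examined cells, including $c$, lie in $S^\circ\cup\Gamma(S)$. So the new pairs lie in $\mathcal P$, and the procedure terminates. By (ii), the value of a stage is the sum of the values of its four successors. The value of the empty stage is thus the sum of the values of the complete and the cut off stages.

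A complete stage with cluster $S$ has
\[
O\cup O'=S^\circ,\qquad K=\Gamma(S)\cup(S^\circ\setminus O),\qquad K'=\Gamma(S)\cup(S^\circ\setminus O').
\]
Conversely, each cluster $S$ and each pair $(O,O')$ with union $S^\circ$ dictate one branch of the procedure. Because $S$ is connected, this branch ends in the complete stage just displayed. By (iii), the complete stages with cluster $S$ contribute
\[
r_S\,r'_S\sum_{O\cup O'=S^\circ}\big(w_S[1,O]\,w_S[0,O']-w_S[0,O]\,w_S[1,O']\big),
\]
which vanishes on exchanging $O$ and $O'$.

Different branches end in different stages, and a cut off stage has $|O|+|O'|\ge\ell$. Since $\beta<1$, the absolute values of the cut off stages add up to at most $\beta^\ell\|\xi\|\|\xi'\|$.
\end{proof}

\begin{proposition}\label{prop local}
There is a function $g$ of the outcomes in $\mathcal B\cup\{c_0\}$, with values in $[0,1]$, such that
\[
\E\,\big|\Pb(z=1\mid a,b)-g\big|\le\gamma^\ell .
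\]
It does not depend on the final measurement, nor on the terms and readouts outside $\mathcal B\cup\{c_0\}$. If $\ell<m$, it does not depend on the initial state.
\end{proposition}

\begin{proof}
Let $\xi$ be an admissible vector of least norm, chosen measurably, and let $g$ be the point of $[0,1]$ closest to $\xi_1[\emptyset,\emptyset]$. Put $g=0$ if there is no admissible vector. The claims about the dependence of $g$ follow from Lemma \ref{lem factor}.

Let $p=p_0^\emptyset+p_1^\emptyset$ be the true density of $(a,b)$. Where $p>0$, define
\begin{equation}\label{eq true}
\xi^*_z[O,K]=p_z[O,K]/p,\qquad r^*_S=R_S/p .
\end{equation}
By Eqs.\ \eqref{eq split} and \eqref{eq factor}, $\xi^*$ is almost surely admissible, and $\xi_1^*[\emptyset,\emptyset]=\Pb(z=1\mid a,b)$. The denominator cancels when we take the expectation. So Lemma \ref{lem small} and Eq.\ \eqref{eq count} give
\begin{equation}\label{eq mean}
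\E\,\|\xi^*\|\le\sum_{(O,K)\in\mathcal P}\beta^{-|O|}\sum_z\int|p_z[O,K]|\le C_1^\ell .
\end{equation}
Since $\|\xi\|\le\|\xi^*\|$, Lemma \ref{lem unique} yields
\[
\big|\Pb(z=1\mid a,b)-g\big|\le\min\big(1,\beta^\ell\|\xi^*\|^2\big)\le\beta^{\ell/2}\|\xi^*\| .
\]
The expectation of the right side is at most $(C_1\sqrt\beta)^\ell=\gamma^\ell$.
\end{proof}

\begin{corollary}\label{cor decouple}
Consider an experiment without a final measurement. Given $a$, let $\varrho_z$ be the conditional state of the reference and the sites at distance greater than $\ell$ from $x_0$, multiplied by $\Pb(z\mid a)$. Then
\[
\E\,\big\|\varrho_1-\Tr(\varrho_1)(\varrho_0+\varrho_1)\big\|_1\le2\gamma^\ell .
\]
\end{corollary}

\begin{proof}
Add a final measurement of the sign of the operator inside the norm, with outcome $b$. The trace norm then equals the conditional expectation, given $a$, of $|\Pb(z=1\mid a,b)-\Pb(z=1\mid a)|$. By Proposition \ref{prop local}, both probabilities are within $\gamma^\ell$ in mean of the same function $g$.
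\end{proof}

\noindent{\bf Proof of Theorem \ref{thm zeno}.}
We apply the above with $\gamma_1=\min(\gamma^2,(2D)^{-2})$ in place of $\gamma$, and with the detector of Lemma \ref{lem detector}(1). Divide the time into $m=n+1$ layers. Every readout starts by monitoring the field during the last layer, so that $a$ contains the whole record. Fix effects $A_1,\dots,A_{q^2}$ that form a basis of the matrices on $\h$.

1. Let the root be at $x$, and let $z$ be the outcome of measuring $A_j$ there. Then $\Pb(z=1\mid a)=\Tr(A_j\rho^x_t)$. Let $g_j$ be the function from Proposition \ref{prop local}, and let $\hat\rho$ be a state that minimizes $\sum_j|\Tr(A_j\hat\rho)-g_j|$. Then $\E\sum_j|\Tr A_j(\hat\rho-\rho_t^x)|\le2q^2\gamma_1^\ell$. The claim follows because all norms on the $q\times q$ matrices are equivalent.

2. Take $\ell=\dist(x,X)-1$. The case $\ell=0$ is trivial, and if the distance is infinite we let $\ell\to\infty$. Put $Z=\rho_t^{\{x\}\cup X}-\rho_t^x\otimes\rho_t^X$. With the same experiments, Corollary \ref{cor decouple} gives $\E\|\Tr_x(A_jZ)\|_1\le2\gamma_1^\ell$ for each $j$. Now expand $Z$ in the basis dual to the $A_j$.

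3. Order the sites of $X$ and measure them in the standard basis, with outcomes $\zeta_x$. This leaves $X^c$ in a pure state. For each record, $\Ent(\rho_t^X)=\Ent(\rho_t^{X^c})$ is therefore the mutual information between these outcomes and the quantum system $X^c$. By the chain rule,
\begin{equation}\label{eq chain}
\Ent(\rho_t^X)=\sum_{x\in X}\mathrm I\big(\zeta_x:X^c\mid\zeta_y,\ y<x\big).
\end{equation}
Fix $x$ and put $\ell=\dist(x,X^c)-1$. Let the readouts also measure $\zeta_y$ for $y<x$, and let $z$ indicate the event $\zeta_x=j$. Given $a$, let $T$ be the trace norm distance between the joint state of $\zeta_x$ and $X^c$ and the product of its marginals. Summing Corollary \ref{cor decouple} over $j$ gives $\E T\le2q\gamma_1^\ell$. This is also true for $\ell=0$.

The Alicki--Fannes inequality \cite{AlF04} states the following. If two bipartite states are at trace norm distance $T\le1$ and the first party has dimension $q$, then its conditional entropies differ by at most $4T\log q+2\mathrm h(T)$, where $\mathrm h$ is the binary entropy. So the mutual information, which never exceeds $\log q$, is at most $C\sqrt T$ with $C$ depending only on $q$. By Jensen's inequality, the term $x$ in Eq.\ \eqref{eq chain} has mean at most $C'\gamma_1^{\ell/2}\le C'(2D)^{-\ell}$. At most $|\partial X|D^\ell$ sites are at distance $\ell+1$ from $X^c$. Summing over $\ell$ proves the area law.

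4. Purify the initial state by a reference system. Repeat the argument of part 3 with $X=\Lambda$, with the reference in the role of $X^c$, and with $\ell=n<m$. Each of the $N$ terms has mean at most $C'\gamma_1^{n/2}\le C'\gamma^n$. \qed

\bigskip
For Theorem \ref{thm sampling} we take $\gamma=1/2$ and the detector of Lemma \ref{lem detector}(2). We only need readouts that apply this detector or ignore the field, then apply the given POVM or ignore the site, and possibly forget part of the result.

\begin{lemma}\label{lem compute}
For such experiments, each number $w_S[z,O]$ can be computed to accuracy $\eta$ in time polynomial in $2^\ell$, $\log(1/\eta)$ and the size of the instance.
\end{lemma}

\begin{proof}
The number $w_S[z,O]$ is a signed sum of at most $2^\ell$ networks with at most $\ell$ cells each. We contract them layer by layer. It suffices to compute the instrument of one layer on a set of at most $\ell$ sites. Expanding the POVM elements gives $2^{O(\ell)}$ terms. In each of them the field of a site is either traced out or paired with some $|\chi_{ij}\rangle\langle\chi_{i'j'}|$.

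Such terms are computed by the quantum It\^o rule, like the skew semigroups of \cite{BoS08}. Identify the matrices on $\h$ with $\h\otimes\bar\h$, and put
\[
\mathcal G=Y\otimes I+I\otimes\bar Y+\sum_iF_i\otimes\bar F_i .
\]
A site whose field is traced out carries the generator $\mathcal G$. A site of the other kind carries two copies of $\mathcal G$. One acts on its factor $\h$ and an auxiliary $\bar\h$, and the other on an auxiliary $\h$ and its factor $\bar\h$. The indices $i,j,i',j'$ select a matrix element on the auxiliary factors. The terms $h_e$ act by commutators on the original factors.

We obtain a linear differential equation in dimension at most $q^{4\ell}$. Its generator is piecewise constant, has norm $O(\ell)$, and acts for a time at most $\theta$. Taylor series solve it within the stated time.
\end{proof}

The second part of Theorem \ref{thm sampling} uses the following known description of the long time dynamics \cite{BaN08,ABF16}.

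\begin{theorem}\label{thm structure}
There are an orthogonal decomposition $\h=\h_0\oplus\bigoplus_\alpha(\mathfrak k_\alpha\otimes\mathfrak k'_\alpha)$, states $\tau_\alpha$ on $\mathfrak k'_\alpha$ and self-adjoint operators $G_\alpha$ on $\mathfrak k_\alpha$ such that
\[
\Phi_\theta(Z\otimes\tau_\alpha)=e^{-i\theta G_\alpha}Ze^{i\theta G_\alpha}\otimes\tau_\alpha\qquad\text{for all operators }Z\text{ on }\mathfrak k_\alpha .
\]
The operators $Z\otimes\tau_\alpha$ span the spectral subspace of $\mathscr L$ belonging to the imaginary axis.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm sampling}.}
1. Measuring the fields does not change the law of the final outcomes. We therefore sample the detector outcomes of all complete layers in temporal order, and then the final outcomes, one bit at a time. The number of bits is $J=O(N(k^2t+1))$. Each bit is the variable $z$ of an experiment that ends with the current layer, in which $a$ consists of the bits already drawn and there is no final measurement. By coupling the two sequences up to their first disagreement, the total variation error is at most the sum over the bits of the mean error in $\Pb(z=1\mid a)$, the mean being taken under the true law.

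Put $u=\delta/(5J)$, where we may assume $\delta<1$, and let $\ell$ be the least integer with $4^{-\ell}\le u^3$. Consider $\xi^*$ and $r^*$ of Eq.\ \eqref{eq true}. By Lemma \ref{lem factor}, $\E\sum_Sr^*_S\le C_2^\ell$ for a constant $C_2$. With Eq.\ \eqref{eq mean} and Markov's inequality, the bounds
\begin{equation}\label{eq lp}
\|\xi\|\le C_1^\ell/u,\qquad|r_S|\le C_2^\ell/u\quad\text{for all clusters }S
\end{equation}
hold for $(\xi^*,r^*)$ outside an event of probability at most $2u$.

The algorithm computes the coefficients $w_S[z,O]$ to accuracy $\eta=u^3/(2C_1^{2\ell}C_2^\ell)$. It then looks for $(\xi,r)$ that satisfies (i), (ii) and Eq.\ \eqref{eq lp}, and satisfies (iii) with the computed coefficients up to an error $\eta C_2^\ell/u$. This is a linear program of size $2^{O(\ell)}$, which is polynomial in $1/u$. By Lemma \ref{lem compute} it is set up and solved in polynomial time. Our estimate is the point of $[0,1]$ closest to $\xi_1[\emptyset,\emptyset]$, or $0$ if the program is infeasible.

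Outside the exceptional event, $(\xi^*,r^*)$ is feasible. Any feasible point satisfies (iii) with the exact coefficients up to an error $2\eta C_2^\ell/u$. Run the proof of Lemma \ref{lem unique} for $\xi^*$ and $\xi$. The cut off stages contribute at most
\[
\beta^\ell\big(C_1^\ell/u\big)^2=4^{-\ell}/u^2\le u .
\]
The complete stages cancel except for the errors in (iii), which contribute at most $|\mathcal P|\,\|\xi^*\|\cdot2\eta C_2^\ell/u\le u$. The mean error is thus at most $4u$. Allowing a further $u$ for rounding the bias of the coin, the total error is at most $5uJ=\delta$.

2. Suppose that all the spaces $\mathfrak k_\alpha$ in Theorem \ref{thm structure} are one dimensional. Then $\Phi_\theta$ converges to a channel $\Phi_\infty$ whose range is spanned by the $\tau_\alpha$. Assumption \ref{as classical} holds, with $D_\alpha$ the image under the dual of $\Phi_\infty$ of the projection onto the block $\alpha$.

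If the assumption fails, some $\mathfrak k_\alpha$ therefore contains a qubit. Take a chain, start every site in a state $Z\otimes\tau_\alpha$, and let the terms $h_e$ act only on the factors $\mathfrak k_\alpha$. These factors then evolve unitarily, under $kH(t)$ and the on-site terms $k^2G_\alpha$. In the frame rotating with the latter, a suitable $H(t)$ performs any nearest neighbour gate in constant time. Rational, piecewise constant approximations with polynomially many pieces reproduce a circuit of polynomial size up to a small constant error. Measuring in the rotated basis gives its output. A polynomial time sampler would thus decide every language in $\mathrm{BQP}$. \qed

\section{Discussion}\label{sec discussion}

We have shown that elimination onto classical variables survives at finite coupling, uniformly in the size of the lattice and in time. Assumption \ref{as local} bounds the number of ways in which a disturbance can spread. Assumptions \ref{as pure} and \ref{as classical} each provide a measurement of the field after which an isolated site is nearly independent of its past. The fast time scale makes the interactions weak during that measurement.

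The reduced variable at finite $k$ is the record itself. Proposition \ref{prop local} applies when $z$ is an event in the last layer of the record. So the record is a classical process whose transition probabilities are local up to exponentially small mean errors, and by Theorem \ref{thm zeno} the quantum state is a function of it in the same sense. The price for not taking the limit is a short memory. Part 1 of that theorem is a quantum analogue of the local filters of Rebeschini and Van Handel \cite{ReV15}.

If there is only one layer, the proof uses no detector and hence no assumption on the site. Taking $F_i=Y=0$, it shows that the outcomes of single site measurements after a Hamiltonian evolution from a product state can be sampled in polynomial time, for times below a constant depending only on $\Delta$. Cluster expansions for expectation values in this regime are given in \cite{WiA23}.

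Our threshold $k_0$ is far too large to be of numerical use, and we say nothing about the location or the nature of a transition out of the Zeno phase. The estimates hold in mean and not for each record. Finally, when several ground states remain coherent, as in most examples of \cite{BoS08}, Theorem \ref{thm sampling} excludes an efficient classical description unless $\mathrm{BQP}=\mathrm{BPP}$. An elimination at finite coupling onto a quantum lattice of ground states is not attempted here.

\end{document}
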